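\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sha}{\mathcal A}
\newcommand{\she}{\mathcal E}
\newcommand{\shl}{\mathcal L}
\newcommand{\shm}{\mathcal M}
\newcommand{\shn}{\mathcal N}
\newcommand{\sho}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\D}{\mathsf D}
\newcommand{\W}{\mathsf W}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
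\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title{Morita classes of quantized Poisson and Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Agnolo and Polesello showed that a microdifferential algebroid on a complex
contact manifold is determined by its stack of modules. We ask whether a
quantization is determined by its global modules alone, or even by their
derived category.

We prove that two quantized Fano manifolds are derived equivalent if and only
if their anticanonical algebras agree up to a change of line bundle. For a
quantum polynomial algebra lying in an irreducible family with the polynomial
ring, we prove that the derived category determines the algebra up to a Zhang
twist. This holds in all dimensions and for all values of the parameters. We
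also extend the local theorem to arbitrary complex Poisson manifolds, by
classifying deformation-quantization algebroids with $\hbar$ inverted up to
Morita equivalence.

The proofs rest on the positivity of the second Chern class of the
semiclassical limit of a module of rank one.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Quantizations of complex and algebraic manifolds are mostly studied through
their modules (see \cite{Kas96,Kon01,KS12} for algebroids, and \cite{AZ94} for
graded algebras). One thus wants to know how much of a quantization its modules
remember.

For contact manifolds, D'Agnolo and Polesello \cite{DP} answered the local form
of this question. They proved that an invertible bimodule over the algebra of
microdifferential operators is locally free of rank one. It follows that a
microdifferential algebroid is determined by its stack of modules. Their
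argument uses the Darboux model and the classification of simple holonomic
systems, which are not available on a general Poisson manifold.

The global form of the question is of a different nature. One is given a single
category, abelian or triangulated, and no underlying space. Let us recall its
setting.

Let $X$ be a Fano manifold, and $H$ an ample line bundle with
$H^r\simeq\omega_X^{-1}$. By a quantization of $(X,H)$ we mean the generic
fibre $A$ of a flat, possibly non-commutative, graded deformation of
$\bigoplus_m H^0(X;H^m)$ over a discrete valuation ring. The role of coherent
sheaves is played by the category $\qgr A$ of finitely generated graded modules
modulo finite dimensional ones. Let $\D(A)$ be its bounded derived category.
Each quantized line bundle $M$ has an anticanonical algebra $\Gamma(A,M)$, and
$\qgr\Gamma(A,M)$ is equivalent to $\qgr A$. In contrast with the commutative
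case, this algebra may depend on $M$.

Bondal and Orlov \cite{BO01} recover a Fano manifold from its derived category
by first recognizing the points. A quantization usually has very few points.
Moreover, an auto-equivalence of $\D(A)$ need not preserve $\qgr A$ up to shift,
already for $X=\PP^3$ (Example~\ref{ex:sl2}). We show that the algebra can be
recovered all the same.

Our results are Theorems~\ref{thm:fano}, \ref{thm:Pn} and~\ref{thm:DQ}. In the
first two, the dimension is at least two.
\begin{itemize}
\item[(i)]
Let $A$ and $B$ be quantizations of Fano manifolds. Then $\D(A)$ and $\D(B)$
are equivalent if and only if $\Gamma(B,B)\simeq\Gamma(A,M)$ for a quantized
line bundle $M$.
\item[(ii)]
Let $A$ and $B$ be quantum polynomial algebras over an algebraically closed
field, and assume that $A$ lies in an irreducible flat family with the
polynomial ring. Then $\D(A)$ and $\D(B)$ are equivalent if and only if $B$ is
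a Zhang twist of $A$.
\item[(iii)]
On any complex manifold $X$, two DQ-algebroids with $\hbar$ inverted are Morita
equivalent only if they were equivalent before inverting $\hbar$. The stacks
which are locally stacks of modules over such algebroids are classified by
$H^2(X;\Z)\times\mathrm{DQ}(X)$, where $\mathrm{DQ}(X)$ is the set of
equivalence classes of DQ-algebroids.
\end{itemize}

Statement (ii) involves no formal or generic parameter. It applies to all
Sklyanin algebras, skew polynomial rings, algebras of quantum matrices and
homogenized enveloping algebras. We do not know whether its hypothesis on $A$
can be dropped, and we do not determine the group of auto-equivalences of
$\D(A)$. In (iii) there is no condition on the Poisson structure.

\smallskip

The three results share one mechanism. The semiclassical limit of a reflexive
module of rank one is the ideal of a subscheme $Z$, twisted by a line bundle.
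If the module comes from an equivalence, an Euler characteristic forces $Z$ to
have no component of codimension two. Duality then shows that $Z$ is empty. In
the derived case we apply this to the reflexive hull of a single cohomology
object of the image of the structure sheaf. The other cohomology objects never
have to be controlled beyond their rank.

\smallskip

The paper is laid out as follows.

Section~\ref{se:local} treats invertible bimodules over quantized local rings.
As a special case, it gives another proof that the algebra of microdifferential
operators is Picard good in the sense of \cite{DP}.

Section~\ref{se:DQ} deduces (iii).

Section~\ref{se:graded} recalls some non-commutative projective geometry, and
attaches modules of rank one to a derived equivalence.

Section~\ref{se:quant} contains the key Theorem~\ref{thm:key}, a numerical
criterion for a module to be a quantized line bundle.

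Section~\ref{se:results} proves (i) and (ii).

\smallskip

Several earlier works are related to ours. Mizuno \cite{Miz24} states a
Bondal--Orlov theorem for non-commutative projective schemes, which concerns
the passage from $\D(A)$ to $\qgr A$. We do not use it. Statements (i) and (ii)
recover the graded algebra, and to our knowledge they are new in this
generality even for equivalences of abelian categories. Quantum projective
planes are treated in \cite{BP93,AOU14}. Twists and equivalences of quantum
projective spaces are compared in \cite{Mor06,Vit10}. The second Chern class of
a module of rank one on a quantum plane is studied in \cite{dNV04,NS07}. The
use of the Serre functor to transport anticanonical algebras is taken from
\cite{BO01}. The separate treatment of codimension two and of higher
codimension has commutative antecedents in \cite{AG60} and
\cite[Exp.~XI]{SGA2}.

\subsection*{Convention}
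Modules are right modules unless otherwise stated, and noetherian means left
and right noetherian. In Sections~\ref{se:DQ}--\ref{se:results}, equivalences
are linear over the base ring, and those between derived categories are
triangulated.

\section{Quantized local rings}\label{se:local}

We work here with abstract rings. Morphisms and bimodules are not assumed to be
continuous, nor linear over a field.

\subsection{Local quantizations}

\begin{definition}
A \emph{local quantization} is a noetherian ring $A$ together with a
non-zero-divisor $t$ in its Jacobson radical, such that $tA=At$ and
\begin{itemize}
\item[(a)] $S=A/tA$ is a commutative regular local ring;
\item[(b)] $ta-at\in t^2A$ for all $a\in A$;
\item[(c)] every element of $1+tA$ has a square root in $1+tA$.
\end{itemize}
We set $A^\loc=A[t^{-1}]$.
\end{definition}

\begin{example}\label{ex:local}
(i) A stalk of a DQ-algebra on a complex manifold is a local quantization, with
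$t=\hbar$. It is noetherian by \cite[\S1.2]{KS12}, and (c) follows from the
binomial series.

(ii) A stalk of the sheaf $\she(0)$ of microdifferential operators of order at
most zero on a projective cotangent bundle is a local quantization (see
\cite{Sch85}). Here $t$ is an invertible operator of order $-1$. The binomial
series of an operator of negative order converges by the estimates of
\cite{BK67}.
\end{example}

Let $(A,t)$ be a local quantization. The ring $A$ is local, and
$\bigcap_k t^kA=0$ by Nakayama's lemma. The graded ring of the $t$-adic
filtration is a polynomial ring over $S$. Hence $A$ is a domain, and the
$t$-adic order extends to a valuation $v\colon K^\times\to\Z$ of its skew field
of fractions $K$. The residue field $\kappa$ of $v$ is the field of fractions
of $S$, and
\[
A=\{a\in A^\loc : v(a)\geq0\}.
\]

\begin{lemma}\label{lem:length}
Let $C$ be a bounded complex of finitely generated $A$-modules without
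$t$-torsion, such that $C\otimes_AA^\loc$ is exact. Set $\bar C=C/Ct$, and let
$\mathfrak p$ be a prime of $S$. If the cohomology of $\bar C_{\mathfrak p}$ has
finite length, then the alternating sum of the lengths is zero.
\end{lemma}

\begin{proof}
A finitely generated $A$-module $N$ killed by a power of $t$ has a finite
filtration whose layers are $S$-modules. Let $\ell(N)\leq\infty$ be the sum of
the lengths of the layers at $\mathfrak p$. By the Schreier refinement theorem,
$\ell$ is well defined and additive.

Multiplication by $t$ is semilinear for the automorphism $a\mapsto t^{-1}at$,
which induces the identity of $S$ by (b). Hence each $Nt^k/Nt^{k+1}$ is a
quotient of the $S$-module $N/Nt$. For the same reason
$\ell(N/N[t])=\ell(Nt)$, where $N[t]$ is the kernel of $t$. It follows that if
$\ell(N/Nt)$ is finite, then $\ell(N)$ is finite and $\ell(N[t])=\ell(N/Nt)$.

Apply this to $N^i=H^i(C)$, using the exact sequences of $S$-modules
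\[
0\to N^i/N^it\to H^i(\bar C)\to N^{i+1}[t]\to0.\qedhere
\]
\end{proof}

\subsection{Invertible bimodules}

Let $(A,t)$ and $(B,s)$ be local quantizations, and $P$ an invertible
$(B^\loc,A^\loc)$-bimodule. As an $A^\loc$-module, $P$ is finitely generated
and projective. Its submodules correspond to the right ideals of the noetherian
domain $B^\loc$, so any two non-zero submodules meet. Hence
$P\otimes_{A^\loc}K$ has dimension one. Taking a non-zero element of $P$ as a
basis, we get embeddings
\[
1\in P\subset K,\qquad B^\loc\subset K.
\]
The inverse of $P$ is $Q=\{x\in K: xP\subset A^\loc\}$, with pairings given by
the product of $K$. Thus $QP=A^\loc$ and $PQ=B^\loc$, and
$Q\subset A^\loc\cap B^\loc$.

Fix $q\in Q$ with $v(q)=0$. Since $A^\loc q\subset B^\loc$, the skew field of
fractions of $B$ is $K$. Let $w$ be the $s$-adic valuation of $K$. We compare
it with $v$ by the classical argument of F.~K.~Schmidt for henselian
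valuations.

\begin{lemma}\label{lem:val}
One has $v=w$.
\end{lemma}

\begin{proof}
For $b\in B$, the element $1+sb$ is a $2^k$-th power for every $k$. Hence
$v(1+sb)=0$, and $v(sb)\geq0$. Applying this to the powers of $b$ gives
$v(b)\geq0$. Setting $\alpha=v(s)\geq0$, we obtain $v\geq\alpha w$ on $B^\loc$.
In the same way, $\beta=w(t)\geq0$ and $w\geq\beta v$ on $A^\loc$.

For $a\in A^\loc$, apply the first inequality to $a^kq$ and let $k\to\infty$.
This gives $v(a)\geq\alpha w(a)$. For $a=t^{\pm1}$ we find $\alpha\beta=1$, so
that $\alpha=\beta=1$. Therefore $v=w$ on $A^\loc$, and hence on $K$.
\end{proof}

\begin{theorem}\label{thm:local}
Let $(A,t)$ and $(B,s)$ be local quantizations.
\begin{itemize}
\item[(i)] Every ring isomorphism $B^\loc\to A^\loc$ maps $B$ onto $A$.
\item[(ii)] Every invertible $(B^\loc,A^\loc)$-bimodule is free of rank one on
each side.
\end{itemize}
In particular, if $A^\loc$ and $B^\loc$ are Morita equivalent, then
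$A\simeq B$.
\end{theorem}

\begin{proof}
Statement (i) is Lemma~\ref{lem:val} for $P=A^\loc$. Let us prove (ii).

\smallskip\noindent(a)
Let $P_0\subset P$ and $Q_0\subset Q$ be the sub-bimodules on which $v\geq0$.
One has
\[
qP_0\subset A,\qquad P_0q\subset B,\qquad Q_0\subset A\cap B.
\]
So $P_0$ and $Q_0$ are finitely generated on both sides. They are dual to each
other over $A$, because $P$ and $Q$ are dual over $A^\loc$ and both contain
elements of valuation zero. By Lemma~\ref{lem:val}, $P_0t=sP_0$ and
$tQ_0=Q_0s$. The quotients $\bar P=P_0/P_0t$ and $\bar Q=Q_0/tQ_0$ embed in
$\kappa$.

Now $\bar P$ is a non-zero fractional ideal for both subrings $A/tA$ and $B/sB$
of $\kappa$. These are integrally closed, so each contains the other. Hence
both are equal to $S$.

\smallskip\noindent(b)
Let $F_\bullet$ be a minimal free resolution of $Q_0$ over $B$. It reduces
modulo $s$ to a minimal resolution of $\bar Q$, and is therefore finite. Let
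$C$ be the cone of the product map $F_\bullet\otimes_BP_0\to A$. As $P$ is
invertible, $C\otimes_AA^\loc$ is exact. Moreover,
\[
\bar C\simeq\operatorname{Cone}\bigl(\bar Q\otimes^{L}_S\bar P\to S\bigr).
\]

Since $S$ is factorial, we can write $\bar P=fI$ and $\bar Q=gJ$, where
$f,g\in\kappa^\times$ and the ideals $I,J$ are contained in no prime of height
one. At a prime of height one, $\bar C$ reduces to $S/fgS$. By
Lemma~\ref{lem:length}, $fg$ is a unit.

At a prime $\mathfrak p$ of height two, consider the factorization
$J\otimes^LI\to I\to S$. The cones of the two maps are $(S/J)\otimes^LI$ and
$S/I$. As $I$ has rank one and a finite free resolution, the Euler
characteristic of $\bar C_{\mathfrak p}$ is
\[
\operatorname{length}(S/J)_{\mathfrak p}+\operatorname{length}(S/I)_{\mathfrak p}.
\]
It vanishes by Lemma~\ref{lem:length}. So the support of $S/I$ has codimension
at least three, and $\Ext^1_S(\bar P,S)\simeq\Ext^2_S(S/I,S)=0$.

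\smallskip\noindent(c)
The left $A$-module $E=\Ext^1_A(P_0,A)$ is finitely generated, and there is an
exact sequence
\[
0\to\bar Q\to\Hom_S(\bar P,S)\to E\xrightarrow{\,t\,}E\to\Ext^1_S(\bar P,S).
\]
By (b) and Nakayama's lemma, $E=0$. Hence $\bar Q=f^{-1}S$, and $Q_0=Ap^{-1}$
for some $p\in K^\times$. It follows that $P=pA^\loc$ and
$B^\loc=pA^\loc p^{-1}$, so that $P=B^\loc p$ as well.
\end{proof}

By Example~\ref{ex:local}~(ii), this contains the Picard goodness of the
algebra of microdifferential operators, proved in \cite[\S4.3]{DP} from a
theorem of Kashiwara.

\section{DQ-algebroids}\label{se:DQ}

We pass from rings to stacks, by means of the Morita theory of \cite[\S3]{DP}.

\medskip

Let $X$ be a complex manifold. Recall from \cite{KS12} that a DQ-algebra is a
sheaf $\sha$ of $\C[[\hbar]]$-algebras locally isomorphic to $\sho_X[[\hbar]]$
with a star product. A DQ-algebroid is a $\C[[\hbar]]$-linear stack locally
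equivalent to a DQ-algebra. The set $\mathrm{DQ}(X)$ of their equivalence
classes is studied through formality theorems in \cite{Kon01,BGNT07,Yek15}. We
set $\sha^\loc=\sha[\hbar^{-1}]$.

\begin{definition}
A \emph{localized DQ-algebroid} is a $\C((\hbar))$-linear stack which, near
each point, is equivalent to $\sha^\loc$ for some DQ-algebra $\sha$. A
\emph{stack of localized DQ-modules} is a $\C((\hbar))$-linear stack which,
near each point, is equivalent to the stack of modules over some $\sha^\loc$.
\end{definition}

\begin{theorem}\label{thm:DQ}
\begin{itemize}
\item[(i)] Morita equivalent localized DQ-algebroids are equivalent.
\item[(ii)] Every stack of localized DQ-modules is equivalent to the stack of
modules over a localized DQ-algebroid.
\item[(iii)] The equivalence classes of localized DQ-algebroids are in
canonical bijection with $H^2(X;\Z)\times\mathrm{DQ}(X)$. The localization of a
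DQ-algebroid $\mathsf A$ corresponds to $(0,[\mathsf A])$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We use three facts from \cite[\S3.3]{DP}. An equivalence between stacks of
modules is given by an invertible bimodule. Such a bimodule is locally of
finite presentation on each side. It comes from an equivalence of algebroids if
it is locally free of rank one. In our case its stalks are free of rank one by
Theorem~\ref{thm:local}~(ii). Being locally of finite presentation, it is then
locally free of rank one.

\smallskip\noindent(ii)
We argue as in \cite[\S3.4]{DP}. Let $\mathsf M$ be the given stack. By the
proof of (i), the property of an object of $\mathsf M$ of being locally free of
rank one does not depend on the local presentation of $\mathsf M$. These
objects form a localized DQ-algebroid $\mathsf A$. The Yoneda functor from
$\mathsf M$ to the stack of right $\mathsf A$-modules is an equivalence in each
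local presentation, and is thus an equivalence.

\smallskip\noindent(iii)
By \cite[\S A.2]{DP}, a localized DQ-algebroid is given on a fine enough cover
by algebras $\sha_i^\loc$, isomorphisms $f_{ij}$ and units $a_{ijk}$ with
\[
f_{ij}f_{jk}=\operatorname{ad}(a_{ijk})f_{ik},\qquad
a_{ijk}a_{ikl}=f_{ij}(a_{jkl})a_{ijl}.
\]
Two such cocycles give equivalent algebroids if and only if, after refinement,
there are isomorphisms $g_i$ and units $b_{ij}$ with
\[
g_if_{ij}=\operatorname{ad}(b_{ij})f'_{ij}g_j,\qquad
g_i(a_{ijk})b_{ik}=b_{ij}f'_{ij}(b_{jk})a'_{ijk}.
\]
By Theorem~\ref{thm:local}~(i), the $f_{ij}$ and the $g_i$ are localizations of
isomorphisms of DQ-algebras. The valuation gives a decomposition
$(\sha^\loc)^\times=\hbar^{\Z}\times\sha^\times$ of the sheaf of units, whose
first factor is central and fixed by these isomorphisms. Each of the two
systems of equations thus splits into two independent ones. The exponents of
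$\hbar$ satisfy the cocycle and coboundary relations for $H^2(X;\Z)$. The
remaining data satisfy the relations which define $\mathrm{DQ}(X)$.
\end{proof}

\section{Graded algebras}\label{se:graded}

We show here that a derived equivalence between non-commutative Fano varieties
takes the structure sheaf to an object which is generically of rank one. No
deformation is involved yet.

\medskip

Let $k$ be a field.

\subsection{Serre functors}

Let $A=\bigoplus_{j\geq0}A_j$ be a noetherian graded algebra with $A_0=k$.
Denote by $\gr A$ the category of finitely generated graded modules, with the
shift $M(i)_j=M_{i+j}$. Let $\qgr A$ and $\D(A)$ be as in the introduction. A
module and its image in $\qgr A$ are denoted by the same letter. The symbols
$\Hom$ and $\Ext$ without subscript refer to $\D(A)$. We write $\Hom_A$ and
$\Ext_A$ for the graded spaces computed in the category of modules, and set
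$M^*=\Hom_A(M,A)$.

\begin{definition}\label{def:adm}
We call $A$ \emph{admissible}, of dimension $n\geq2$ and index $r\geq1$, if
\begin{itemize}
\item[(a)] $A$ is a domain, and $\dim A_j$ is a polynomial of degree $n$ in $j$
for $j\gg0$;
\item[(b)] on both sides, $A$ has finite injective dimension and
$\RHom_A(k,A)\simeq k(r)[-n-1]$;
\item[(c)] $\qgr A$ has finite homological dimension.
\end{itemize}
We then set $h_A(m)=\dim A_{rm}$.
\end{definition}

Let us recall some consequences of (b), for which we refer to \cite{AZ94,YZ97}.
The local cohomology
$\varinjlim_d\Ext^p_A(A/A_{\geq d},A)$ vanishes for $p\neq n+1$. For $p=n+1$,
its graded dual is a bimodule $\omega_A$, isomorphic to $A(-r)$ on each side.
In particular,
\begin{equation}\label{eq:AA}
\RHom(A(i),A(j))\simeq A_{j-i}\qquad\text{for }j-i>-r.
\end{equation}
For each $N\in\gr A$ there is an integer $d(N)$ such that
$\RHom(A(-j),N)\simeq N_j$ for $j\geq d(N)$.

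Set $\sigma=(\cdot)\otimes_A\omega_A^{-1}$. This functor twists a module by a
graded automorphism of $A$ and shifts it by $r$. So
$\sigma A(j)\simeq A(j+r)$, and one may take $d(\sigma^mN)=d(N)-rm$. If
$F_\bullet$ is the minimal free resolution of $M\in\gr A$, it follows that
\begin{equation}\label{eq:res}
\RHom(M,\sigma^mN)\simeq\Hom_A(F_\bullet,\sigma^mN)_0
\end{equation}
as soon as $M$ is generated in degrees at least $d(N)-rm$. This condition holds
for $m\gg0$. For fixed $m$, it holds after replacing $M$ by $M_{\geq d}$ with
$d\gg0$.

If (c) holds too, then $\sigma^{-1}[n]$ is a Serre functor of $\D(A)$
\cite[Appendix~A]{dNV04}. The \emph{anticanonical algebra} of $E\in\D(A)$ is
\[
\Gamma(A,E)=\bigoplus_{m\geq0}\Hom(E,\sigma^mE),
\]
with product $g\cdot f=\sigma^m(g)\circ f$ for $f$ of degree $m$.

\subsection{Ranks}

Let $A$ be admissible. The rank of a graded module is its dimension over the
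graded skew field of fractions of $A$. Modules of rank zero are called torsion.
A finitely generated torsion module is a quotient of a finite sum of shifts of
modules $A/aA$, with $a\neq0$ homogeneous. Hence, for any finitely generated
graded left or right module,
\begin{equation}\label{eq:hilb}
\dim M_j=\rk M\cdot\dim A_j+O(j^{n-1}).
\end{equation}

\begin{lemma}\label{lem:growth}
Let $E\in\D(A)$, and set $\rho_i=\rk H^i(E)$. For each $p$, as $m\to\infty$,
\[
\dim\Hom(E,\sigma^mE[p])=\Bigl(\sum_i\rho_i\rho_{i+p}\Bigr)h_A(m)+O(m^{n-1}).
\]
\end{lemma}

\begin{proof}
We claim that, for $M,N\in\gr A$,
\[
\dim\Ext^a(M,\sigma^mN)=\delta_{a,0}\,\rk M\,\rk N\,h_A(m)+O(m^{n-1}).
\]
For $N$ torsion, this follows from \eqref{eq:res} and \eqref{eq:hilb}. For
$N=A(j)$ and $m\gg0$, the space in question is $\Ext^a_A(M,A)_{j+rm}$. The left
module $\Ext^a_A(M,A)$ has rank $\delta_{a,0}\rk M$, so \eqref{eq:hilb} applies
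again. A general $N$ has a free submodule with torsion quotient, and the claim
follows.

Now use the spectral sequence
\[
\bigoplus_i\Ext^a\bigl(H^i(E),\sigma^mH^{i+b}(E)\bigr)
\Longrightarrow\Hom(E,\sigma^mE[a+b]).
\]
It lies in a bounded region independent of $m$, and its terms with $a>0$ have
dimension $O(m^{n-1})$.
\end{proof}

\subsection{Reflexive hulls}

By (b), $\Hom_A(k,A)=\Ext^1_A(k,A)=0$. Hence the functor $M\mapsto M^{**}$
factors through $\qgr A$. It commutes with $\sigma$, and the map $M\to M^{**}$
has torsion kernel and cokernel. For $N$ reflexive one has
$\Hom_A(M,N)=\Hom_A(M^{**},N)$, and therefore $\Hom(M,N)=\Hom_A(M,N)_0$. We
obtain a linear functor commuting with $\sigma$,
\[
\D(A)\to\gr A,\qquad E\mapsto E^\natural=H^0(E)^{**}.
\]

\begin{proposition}\label{pro:hull}
Let $A$ and $B$ be admissible, and let $\Phi\colon\D(B)\to\D(A)$ be an
equivalence. Then $A$ and $B$ have the same dimension, and
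$\Phi\sigma\simeq\sigma\Phi$. After composing $\Phi$ with a shift, the objects
$L_i=\Phi(B(i))$ have the following properties.
\begin{itemize}
\item[(i)] $H^0(L_i)$ has rank one, and $H^p(L_i)$ is torsion for $p\neq0$.
\item[(ii)] If $i\leq j$, the cone of a non-zero morphism $L_i\to L_j$ has
torsion cohomology.
\end{itemize}
In particular, there is an injective morphism of graded algebras
$\Gamma(B,B)\to\Gamma(A,L_0^\natural)$.
\end{proposition}

\begin{proof}
Let $n$ and $n'$ be the dimensions of $A$ and $B$. An equivalence commutes with
Serre functors, so $\Phi\sigma\simeq\sigma\Phi[n'-n]$. Hence
$\Hom(L_0,\sigma^mL_0[m(n'-n)])$ has dimension $h_B(m)$, which is non-zero for
$m\gg0$. By Definition~\ref{def:adm}~(c), this forces $n=n'$.

By \eqref{eq:AA}, $\Hom(L_0,\sigma^mL_0[p])=0$ for $p\neq0$ and $m\geq0$. By
Lemma~\ref{lem:growth}, exactly one cohomology object of $L_0$ has positive
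rank, say $\rho$, and $h_B(m)/h_A(m)$ tends to $\rho^2$. The same argument for
$\Phi^{-1}$ shows that $h_A(m)/h_B(m)$ also tends to an integer. So $\rho=1$,
and (i) holds for $L_0$ after a shift.

A non-zero morphism $B(i)\to B(j)$ is injective with torsion cokernel.
Lemma~\ref{lem:growth} shows that $E$ has torsion cohomology if and only if
$\dim\Hom(E,\sigma^mE)=O(m^{n-1})$. This condition is preserved by $\Phi$,
which proves (ii). Both $L_0$ and $L_i$ have non-zero morphisms to $L_j$ for
$j\gg0$, so (i) holds for all $i$.

Finally, the functor $\Phi(\cdot)^\natural$ commutes with $\sigma$. It thus
induces a morphism of anticanonical algebras, which is injective by (i) and
(ii).
\end{proof}

\section{Quantized Fano manifolds}\label{se:quant}

We now compare modules over a quantization with their semiclassical limits.

\medskip

Let $V$ be a discrete valuation ring, with uniformizer $t$, residue field
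$\kappa$ and field of fractions $K$.

\subsection{Quantizations}

Let $X$ be a smooth, geometrically connected projective variety over $\kappa$,
of dimension $n\geq2$. Let $H$ be an ample line bundle with
$H^r\simeq\omega_X^{-1}$ for some $r\geq1$, and set
\[
S=\bigoplus_{j\geq0}H^0(X;H^j).
\]
We call $(X,H)$ a \emph{polarized Fano manifold} if $S$ is Cohen--Macaulay. This
holds for projective spaces, and it is automatic in characteristic zero by
Kodaira vanishing. The ring $S$ is then normal and Gorenstein, with
$\omega_S\simeq S(-r)$, and $\qgr S$ is the category of coherent sheaves on
$X$.

\begin{definition}
A \emph{quantization} of $(X,H)$ is an algebra $A=R\otimes_VK$, where $R$ is a
graded $V$-algebra whose components are free of finite rank, and
$R/tR\simeq S$.
\end{definition}

For example, let $V=\C[[\hbar]]$. A DQ-algebra on $X$, together with a
bi-invertible module which reduces to $H$, gives a quantization by taking
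global sections of the tensor powers.

\begin{lemma}\label{lem:noeth}
Let $R$ be a non-negatively graded $V$-algebra whose components are free of
finite rank. If $R/tR$ is a noetherian domain, then so are $R$ and
$R\otimes_VK$.
\end{lemma}

\begin{proof}
The $t$-adic filtration is separated, and its graded ring is a polynomial ring
over $R/tR$. So $R$ is a domain. Let $J$ be a graded one-sided ideal. Choose
finitely many homogeneous elements of $J$ whose initial forms generate the
ideal of initial forms of $J$, and let $J'$ be the ideal they generate. Then
$J_j\subset J'_j+t^lR_j$ for all $l$, and so $J=J'$. Finally, a non-negatively
graded ring is noetherian as soon as its graded one-sided ideals are finitely
generated.
\end{proof}

\subsection{Semiclassical limits}

Let $A$ be a quantization of $(X,H)$. A \emph{lattice} in $M\in\gr A$ is a
finitely generated graded $R$-submodule $M^\circ$ which spans $M$ over $K$. We
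set $\bar M=M^\circ/tM^\circ$, and call the associated sheaf $\shm$ on $X$ the
\emph{limit} of $M^\circ$. Similar notation is used for $N$, and for left
modules.

\begin{lemma}\label{lem:limit}
The algebra $A$ is admissible over $K$, of dimension $n$ and index $r$. For
lattices $M^\circ\subset M$ and $N^\circ\subset N$, the following statements
hold.
\begin{itemize}
\item[(i)] $\dim_K\Ext^p_A(M,A)_j\leq\dim_\kappa\Ext^p_S(\bar M,S)_j$.
\item[(ii)] $\dim_K\Ext^p(M,N)\leq\dim_\kappa\Ext^p_X(\shm,\shn)$, and the Euler
characteristics $\chi(M,N)$ and $\chi(\shm,\shn)$ are equal.
\item[(iii)] If $\Ext^1_X(\shm,\shn)=0$, an epimorphism (resp.\ isomorphism)
$\shm\to\shn$ lifts to an epimorphism (resp.\ isomorphism) $M\to N$ in
$\qgr A$.
\item[(iv)] The functor $\sigma$ is defined over $R$, and reduces modulo $t$ to
the shift by $r$.
\end{itemize}
\end{lemma}

\begin{proof}
A resolution $F_\bullet$ of a lattice by finitely generated graded free
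$R$-modules remains a resolution over $K$ and over $\kappa$. In each degree,
$\Hom_R(F_\bullet,R)$ is a complex of free $V$-modules of finite rank. This
gives (i), and shows that $A$ has finite injective dimension. For the lattice
$V=R/R_{\geq1}$ it gives
\begin{equation}\label{eq:gor}
\RHom_R(V,R)\simeq V(r)[-n-1].
\end{equation}
The same holds on the left. With Lemma~\ref{lem:noeth}, this proves conditions
(a) and (b) of Definition~\ref{def:adm}.

Next let $F_\bullet$ be the minimal resolution of $M^\circ_{\geq d}$, with
$d\gg0$. By \eqref{eq:res} for $A$ and for $S$, the complex
$\Hom_R(F_\bullet,N^\circ)_0$ of free $V$-modules of finite rank has generic
fibre $\RHom(M,N)$ and special fibre $\RHom_X(\shm,\shn)$. This gives (ii), and
hence condition (c), since $X$ is smooth. If $\Ext^1_X(\shm,\shn)=0$, it also
shows that every morphism $\shm\to\shn$ lifts to a morphism
$M^\circ_{\geq d}\to N^\circ$. Nakayama's lemma in each large degree then gives
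(iii).

The module $R/R_{\geq d}$ is an iterated extension of shifts of $V$. By
\eqref{eq:gor}, $\Ext^p_R(R/R_{\geq d},R)$ vanishes for $p\neq n+1$. For
$p=n+1$ it is free over $V$, it commutes with base change, and in each degree it
stabilizes as $d\to\infty$. The graded $V$-dual of the direct limit is thus a
bimodule $\omega_R$, free over $V$, with fibres $\omega_A$ and $\omega_S$. A
lift of the generator of $\omega_S$ is a basis of $\omega_R$ on each side. It
defines a graded automorphism of $R$. This automorphism is the identity modulo
$t$, because the two actions of $S$ on $\omega_S$ coincide. This proves (iv).
\end{proof}

\subsection{Line bundles}

\begin{definition}
A \emph{line bundle} over $A$ is a reflexive module $M\in\gr A$ which has a
lattice whose limit is an invertible sheaf.
\end{definition}

\begin{lemma}\label{lem:line}
Let $M$ be a line bundle, with limit $\shl$.
\begin{itemize}
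\item[(i)] The categories $\qgr A$ and $\qgr\Gamma(A,M)$ are equivalent.
\item[(ii)] If $\shl\simeq H^c$, then $M\simeq A(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \cite[Theorem~4.5]{AZ94}, it is enough to check that the pair
$(M,\sigma)$ is ample. This holds if, for each $N\in\gr A$ and $m\gg0$, one has
$\Ext^1(M,\sigma^mN)=0$ and $\sigma^mN$ is a quotient in $\qgr A$ of a finite
sum of copies of $M$. For $m\gg0$, the sheaf $\shl^{-1}\otimes\shn\otimes H^{rm}$
is globally generated and has no higher cohomology. We conclude by
Lemma~\ref{lem:limit}~(ii)--(iv).

(ii) One has $H^1(X;\sho_X)=0$ by \eqref{eq:AA} for $S$. By
Lemma~\ref{lem:limit}~(iii), $A(c)$ and $M$ are isomorphic in $\qgr A$. Being
reflexive, they are isomorphic as modules.
\end{proof}

\begin{theorem}\label{thm:key}
Let $A$ be a quantization of $(X,H)$, and let $M\in\gr A$ be reflexive of rank
one. Then
\[
\dim\Hom(M,\sigma^mM)\leq h_A(m)\qquad\text{for all }m\geq0.
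\]
If equality holds for all $m\geq0$, then $M$ is a line bundle, and
$\Gamma(A,M)$ is a quantization of $(X,\omega_X^{-1})$.
\end{theorem}

\begin{proof}
(a) Let $M^\circ$ be the $R$-dual of a lattice in $M^*$. It is a lattice in
$M$. It is reflexive over $R$, as is any dual of a finitely generated module
over a noetherian domain. Its reduction $\bar M$ embeds in the dual of an
$S$-module, so it is torsion-free. It has rank one by \eqref{eq:hilb}. As $S$
is normal, $\Hom_S(\bar M,\bar M)=S$.

The $V$-algebra $\bigoplus_{m\geq0}\Hom_R(M^\circ,\sigma^mM^\circ)_0$ has free
components of finite rank, and its generic fibre is $\Gamma(A,M)$. By
Lemma~\ref{lem:limit}~(iv), its special fibre embeds as a graded algebra in
$\bigoplus_{m\geq0}S_{rm}$. This proves the inequality. In the case of
equality, it also proves the last assertion. Assume from now on that equality
holds.

\smallskip\noindent(b)
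We claim that for every $N\in\gr A$ and $p\geq1$,
\begin{equation}\label{eq:small}
\dim\Ext^p(M,\sigma^mN)=O(m^{n-3}).
\end{equation}
For $n=2$, this means that the space vanishes for $m\gg0$.

Dualizing a presentation of $M^*$ exhibits $M$ as a second syzygy of some
$M'\in\gr A$. Thus $\Ext^p_A(M,A)\simeq\Ext^{p+2}_A(M',A)$. By
Lemma~\ref{lem:limit}~(i), the Hilbert function of this module is bounded by
that of $\Ext^{p+2}_S(\bar M',S)$. Since $S$ is Gorenstein of dimension $n+1$,
the support of the latter has dimension at most $n-2$. By \eqref{eq:res}, this
proves \eqref{eq:small} for $N$ free.

In general, choose an exact sequence $0\to N'\to F\to N\to0$ with $F$ free. The
claim for $(N,p)$ follows from those for $(F,p)$ and $(N',p+1)$. All the spaces
vanish for $p>n$, so we conclude by descending induction on $p$.

\smallskip\noindent(c)
As $X$ is smooth, the limit of $M^\circ$ has the form
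$\shm=\shl\otimes\mathcal I_Z$, with $\shl$ invertible and $Z$ a subscheme of
codimension at least two. Let $z$ be the part of codimension two of the cycle
of $Z$. Up to terms of codimension at least three,
\[
\operatorname{ch}(\shm)^\vee\operatorname{ch}(\shm)=1-2z.
\]
By Lemma~\ref{lem:limit}~(ii), (iv) and the Riemann--Roch theorem,
\begin{align*}
\chi(M,\sigma^mM)&=\chi(\shm,\shm\otimes H^{rm})\\
&=h_A(m)-2\,(z\cdot H^{n-2})\frac{(rm)^{n-2}}{(n-2)!}+O(m^{n-3}).
\end{align*}
On the other hand, \eqref{eq:small} and our assumption give
\[
\chi(M,\sigma^mM)=h_A(m)+O(m^{n-3}).
\]
Since $z$ is effective and $H$ is ample, $z=0$. So $Z$ has codimension at least
three, and $\mathcal{E}xt^1(\shm,\sho_X)=0$.

\smallskip\noindent(d)
Let $N^\circ$ be any lattice with $\mathcal{E}xt^1(\shn,\sho_X)=0$. Set
$N^\dagger=\Hom_R(N^\circ,R)$ and $E=\Ext^1_R(N^\circ,R)$. There is an exact
sequence
\[
0\to N^\dagger/tN^\dagger\to\Hom_S(\bar N,S)\to E\xrightarrow{\,t\,}E\to
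\Ext^1_S(\bar N,S).
\]
The last term vanishes in large degrees. By Nakayama's lemma, so does $E$.
Hence the limit of $N^\dagger$ is the dual sheaf of $\shn$.

By (c), this applies to $M^\circ$, whose dual thus has limit $\shl^{-1}$. It
then applies to this dual. Since $M^\circ$ is reflexive, its limit is $\shl$.
\end{proof}

\section{Classification results}\label{se:results}

We can now describe the derived Morita classes of quantized Fano manifolds. We
then remove the deformation parameter in the case of projective spaces.

\subsection{Fano manifolds}

\begin{theorem}\label{thm:fano}
Let $A$ and $B$ be quantizations over $V$ of polarized Fano manifolds $(X,H)$
and $(X',H')$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The triangulated categories $\D(A)$ and $\D(B)$ are equivalent.
\item[(ii)] The abelian categories $\qgr A$ and $\qgr B$ are equivalent.
\item[(iii)] There are a line bundle $M$ over $A$ and an isomorphism of graded
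algebras $\Gamma(B,B)\simeq\Gamma(A,M)$.
\end{itemize}
When they hold, $\Gamma(B,B)$ is a quantization of $(X,\omega_X^{-1})$.
\end{theorem}

\begin{proof}
Assume (i). By Proposition~\ref{pro:hull}, there are a reflexive module $M$ of
rank one and an embedding $\Gamma(B,B)\to\Gamma(A,M)$. By
Theorem~\ref{thm:key},
\[
h_B(m)\leq\dim\Hom(M,\sigma^mM)\leq h_A(m)\qquad\text{for all }m\geq0.
\]
Exchanging $A$ and $B$ gives $h_A\leq h_B$. So both inequalities are
equalities. The first one shows that the embedding is an isomorphism. The
second one, by Theorem~\ref{thm:key}, shows that $M$ is a line bundle, and
gives the last assertion.

Condition (iii) implies (ii) by Lemma~\ref{lem:line}~(i), applied over $A$ and
over $B$. Clearly (ii) implies (i).
\end{proof}

\begin{corollary}
Assume that $H$ generates $\Pic X$. Then $\D(A)$ and $\D(B)$ are equivalent if
and only if the graded algebras $\Gamma(A,A)$ and $\Gamma(B,B)$ are isomorphic.
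\end{corollary}

\begin{proof}
By Lemma~\ref{lem:line}~(ii), every line bundle over $A$ is some $A(c)$. Shifts
commute with $\sigma$, so $\Gamma(A,A(c))\simeq\Gamma(A,A)$.
\end{proof}

\subsection{Projective spaces}

A \emph{quantum polynomial algebra} over a field $k$ is a noetherian graded
domain of global dimension $n+1\geq3$, with Hilbert series $(1-z)^{-n-1}$,
which satisfies Definition~\ref{def:adm}~(b) for some $r$. The minimal
resolutions of $k$ on the two sides are then dual up to the shift by $r$, and
comparing Hilbert series gives $r=n+1$. By \eqref{eq:res}, such an algebra is
admissible.

For a graded algebra $R$, let $\W(R)$ be the homotopy category of bounded
complexes of finite sums of the modules $R,R(1),\dots,R(n)$. If $A$ is a
quantum polynomial algebra, then $A,\dots,A(n)$ is a full strong exceptional
collection in $\D(A)$ \cite[\S2]{Orl09}. In other words,
\begin{equation}\label{eq:window}
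\W(A)\simeq\D(A).
\end{equation}

Recall from \cite[\S3]{Zha96} that $B$ is isomorphic to a \emph{Zhang twist} of
$A$ if and only if there is an equivalence between their categories of graded
modules taking $B(i)$ to $A(i)$ for all $i$.

\begin{definition}
Let $k$ be algebraically closed. We say that $A$ is \emph{connected to the
polynomial ring} if there are an irreducible $k$-variety $T$ and a sheaf of
graded $\sho_T$-algebras, with locally free components of finite rank, whose
fibres at two closed points are $A$ and $k[x_0,\dots,x_n]$.
\end{definition}

This holds for skew polynomial rings and for quantum matrices, with $T$ a
torus. It holds for homogenized enveloping algebras, by rescaling the bracket.
It holds for the Sklyanin algebras of \cite{TV96}, with $T$ an elliptic curve.

\begin{theorem}\label{thm:Pn}
Let $A$ and $B$ be quantum polynomial algebras over an algebraically closed
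field $k$, with $A$ connected to the polynomial ring. The following conditions
are equivalent.
\begin{itemize}
\item[(i)] The triangulated categories $\D(A)$ and $\D(B)$ are equivalent.
\item[(ii)] The abelian categories $\qgr A$ and $\qgr B$ are equivalent.
\item[(iii)] $B$ is isomorphic to a Zhang twist of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Only the implication from (i) to (iii) needs a proof. Let $\Phi$ and $L_i$ be
as in Proposition~\ref{pro:hull}. Both algebras have the same dimension $n$ and
index $r=n+1$, so $L_{i+r}\simeq\sigma L_i$. We deform the $L_i$ to the generic
point of $T$, apply Theorem~\ref{thm:key} there, and specialize back.

Joining the two points by an irreducible curve and normalizing, we may assume
that $T$ is a smooth connected curve. Let $V=k[[s]]$ be its completed local
ring at the point with fibre $A$, and set $K=k((s))$. Let $R$ be the pull-back
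of the family to $V$. It is a noetherian domain by Lemma~\ref{lem:noeth}. For a
field $F\supset k(T)$, denote by $A_F$ the fibre of the family over $F$.

\smallskip\noindent(a) \emph{Lifting.}
The category $\W(R)$ is that of perfect complexes over the algebra $\Lambda$ of
endomorphisms of degree zero of $R\oplus\dots\oplus R(n)$. This algebra is free
of finite rank over $V$, and triangular with diagonal entries $V$. So it has
finite global dimension. The functor
$\mathbb S=(\cdot)\otimes^L_\Lambda\Hom_V(\Lambda,V)$ and its right adjoint
commute with extension of scalars, and over a field $\mathbb S$ is the Serre
functor. The adjunction morphisms are invertible modulo $s$, so $\mathbb S$ is
an auto-equivalence of $\W(R)$.

By \eqref{eq:window}, we regard the $L_i$ as objects of $\W(A)$. The obstruction
to lifting the differential of $L_i$ from $V/s^l$ to $V/s^{l+1}$ lies in
$\Hom(L_i,L_i[2])$, which is zero. So $L_0,\dots,L_n$ lift to objects
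$\bL_0,\dots,\bL_n$ of $\W(R)$. Define lifts $\bL_i$ of all the $L_i$ by the
rule $\bL_{i+r}=\mathbb S^{-1}\bL_i[n]$.

For $i\leq j$, the complex $\RHom(L_i,L_j)\simeq B_{j-i}$ is concentrated in
degree zero. Hence $\bB_{ij}=\Hom_{\W(R)}(\bL_i,\bL_j)$ is free over $V$, and
\[
\bB_{ij}/s\bB_{ij}\simeq B_{j-i},
\]
compatibly with composition.

\smallskip\noindent(b) \emph{Localizing at $s$.}
The homogeneous elements of $R\setminus sR$ form an Ore set. Indeed, let $a,c$
be homogeneous with $c\notin sR$, and write $ac'=ca'$ with $c'\neq0$. We may
assume that $s$ does not divide both $a'$ and $c'$. As $R/sR$ is a domain, it
follows that $c'\notin sR$. The other side is similar.

Let $U$ be the localization of $R$ at this set. Each non-zero homogeneous
element of $U$ is a power of $s$ times a unit, and $U/sU$ is the graded skew
field of fractions of $A$. So a bounded complex of finitely generated graded
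free $U$-modules is homotopy equivalent to one whose differential is divisible
by $s$. Set $N_i=H^0(\bL_i)$. Proposition~\ref{pro:hull}~(i) and (ii) now give:
\begin{itemize}
\item[$(*)$] the module $N_i\otimes_RU$ is free of rank one, and each
$b\in\bB_{ij}\setminus s\bB_{ij}$ induces an isomorphism
$N_i\otimes_RU\to N_j\otimes_RU$.
\end{itemize}
Hence the reflexive $A_K$-modules $M_i=(N_i\otimes_VK)^{**}$ have rank one, and
the maps
\begin{equation}\label{eq:inj}
\bB_{ij}\otimes_VK\to\Hom_{A_K}(M_i,M_j)_0
\end{equation}
are injective.

\smallskip\noindent(c) \emph{The generic fibre.}
The complexes $\bL_0\otimes K,\dots,\bL_n\otimes K$ are defined over a subfield
$F\subset K$, finitely generated over $k(T)$. Consider the discrete valuation
of $k(T)$ at the point whose fibre is the polynomial ring. It extends to a
discrete valuation of $F$, since $F$ is finite over a purely transcendental
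extension of $k(T)$. For this valuation, $A_F$ is a quantization of
$(\PP^n,\sho(1))$. The minimal resolution of the valuation ring over the
corresponding model of $A_F$ reduces to the Koszul complex. So $A_F$ has global
dimension $n+1$, and \eqref{eq:window} applies to it.

Let $L_0^F,\dots,L_n^F\in\D(A_F)$ be the objects thus obtained, and define the
other $L_i^F$ by $L^F_{i+r}=\sigma L_i^F$. By the uniqueness of Serre functors,
$L_i^F\otimes_FK\simeq\bL_i\otimes_VK$ for all $i$. So the modules
$M_i^F=(L_i^F)^\natural$ satisfy
\[
M_i^F\otimes_FK\simeq M_i,\qquad M^F_{i+r}\simeq\sigma M_i^F.
\]
They have rank one. By the injectivity of \eqref{eq:inj}, for all $m\geq0$,
\[
\dim_F\Hom(M_i^F,\sigma^mM_i^F)\geq\dim_kB_{rm}=h_{A_F}(m).
\]
By Theorem~\ref{thm:key}, $M_i^F$ is a line bundle. By
Lemma~\ref{lem:line}~(ii), it is free. Therefore
\[
M_i\simeq A_K(c_i),\qquad c_{i+r}=c_i+r,
\]
for some integers $c_i$.

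\smallskip\noindent(d) \emph{Specializing.}
Multiply these isomorphisms by powers of $s$, so that the image of $N_i$ in
$A_K(c_i)$ lies in $R(c_i)$ but not in $sR(c_i)$. The map
$N_i\otimes_RU\to U(c_i)$ is then surjective, and hence bijective by $(*)$.

For $b\in\bB_{ij}$, the induced map $M_i\to M_j$ is left multiplication by an
element $\theta(b)\in A_K$ of degree $c_j-c_i$. It maps $U(c_i)$ to $U(c_j)$,
so $\theta(b)\in U\cap A_K=R$. If $b\notin s\bB_{ij}$, then $\theta(b)$ is a
unit of $U$ by $(*)$, so $\theta(b)\notin sR$. Reducing modulo $s$, we obtain
injective linear maps, compatible with composition,
\[
\Hom(B(i),B(j))\to\Hom(A(c_i),A(c_j)),\qquad i\leq j.
\]
Since $\dim B_1>1$, one has $c_{i+1}>c_i$. Together with $c_{i+r}=c_i+r$, this
gives $c_i=c_0+i$. The above maps are then bijective, as $A$ and $B$ have the
same Hilbert series.

Thus the full subcategories of $\gr B$ and $\gr A$ formed by the $B(i)$ and by
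the $A(i)$ are isomorphic, with $B(i)$ corresponding to $A(i)$. Graded modules
are the same as contravariant linear functors from these subcategories to
vector spaces. This proves (iii).
\end{proof}

Our proofs construct a new equivalence from the given one. The next example
shows that this cannot be avoided.

\begin{example}\label{ex:sl2}
Let $k=\C$, and let $A$ be generated by $\mathfrak{sl}_2$ and a central element
$u$, with relations $xy-yx=[x,y]u$. It is a quantum polynomial algebra with
$n=3$, connected to the polynomial ring. Let $P=\C[u]$ be the quotient of $A$
on which $\mathfrak{sl}_2$ acts by zero. The homogenized Chevalley--Eilenberg
resolution gives
\[
\Ext^\bullet(P,P)\simeq H^\bullet(\mathfrak{sl}_2;\C)=\C\oplus\C[-3].
\]
Graded automorphisms of $A$ preserve the line $\C u$, and $\mathfrak{sl}_2$ has
only one character. So $\sigma P\simeq P$ in $\qgr A$, and $P$ is a spherical
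object. The associated twist of \cite{ST01} is an auto-equivalence of $\D(A)$.
It takes $P$ to $P[-2]$, and it preserves the ranks of all cohomology objects.
Hence no shift of it preserves $\qgr A$.
\end{example}

\end{document}
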